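\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\def\R{{\bf R}}
\def\C{{\bf C}}
\def\Z{{\bf Z}}

\title{\Large On the Hopf fibration and nonformal simply connected
symplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
{\bf 1. Introduction and main result}
\end{center}

A symplectic manifold is a smooth manifold with a chosen closed
nondegenerate $2$-form. The basic compact examples are K\"ahler manifolds,
and these are formal (\cite{DGMS}): their rational homotopy type can be
recovered from the cohomology ring. According to the Lupton--Oprea
conjecture (see \cite{TO}), closed simply connected symplectic manifolds
should have been formal as well.

Babenko and Taimanov refuted the conjecture by finding infinitely many
homotopy types of counterexamples in each dimension $2N \geq 10$
(\cite{BT}). The shortest earlier proof of their theorem known to us is that
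of Rudyak and Tralle (\cite{RT}, see also \cite{Cavalcanti}). Both proofs
begin with Massey products in a nilmanifold, embed the nilmanifold into
$\C P^N$ by the Gromov--Tischler theorem (\cite{Gromov,Tischler}), blow it
up, and use the Leray--Hirsch theorem to show that a product survives. In
both, the case $N=5$ needs a product of its own. Dimension $8$ was reached
by Fern\'andez and Mu\~noz (\cite{FM}), who resolved the singularities of a
finite quotient of a nilmanifold. Such quotients also underlie the examples
in \cite{CFM,Rios}.

We give a shorter proof, which is the same in all these dimensions.

\vskip3mm

{\bf Main theorem.}
{\sl In each dimension $2N \geq 8$, closed simply connected symplectic
manifolds that are not formal realize infinitely many homotopy types.}

\vskip3mm

The bound is sharp, because closed simply connected manifolds of dimension
at most $6$ are formal (\cite{NM}).

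The idea is the following. Take a plane curve $C$ of positive genus and a map
$f: C \times S^2 \to S^3 \to S^2$ whose second arrow is the Hopf fibration.
The graph of $f$ lies in $\C P^{N-2} \times S^2 \times S^2$ and is
symplectic when the last sphere has small area. After blowing up the graph,
we integrate a triple Massey product over one explicit $5$-cycle. The answer
is the Hopf invariant, which equals $1$. Changing the degree of $C$ changes
the Euler characteristic.

The proof uses no nilmanifolds, no embedding theorem, and no computation of
the cohomology of a blow up. Besides textbook topology it needs two quoted
facts: the blow up is symplectic, and Massey products obstruct formality.

The plan of finding a triple Massey product in McDuff's blow up is due to
\cite{BT}, and the use of Thom classes for this purpose is due to \cite{RT}.
Rescaling one summand of a form to make it nondegenerate is Thurston's device
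(\cite{Thurston}). Our departure from \cite{BT,RT} is that the submanifold is
formal and the Massey product comes from the way it is embedded. Two earlier
works point in this direction. Lambrechts and Stanley described, in large
codimension, how the rational homotopy type of a blow up depends on the
homotopy class of the embedding (\cite{LS}). Mart\'{\i}n-Merch\'an obtained a
nonformal $G_2$-manifold from the mutual position of the singular loci of an
orbifold (\cite{MM}).

Section 2 collects standard facts, Section 3 contains the proof, and
Section 4 comments on the examples.

\vskip5mm

\begin{center}
{\bf 2. Some facts on blow ups, Massey products, and the Hopf fibration}
\end{center}

{\bf A) The blow up.}

Let $Y$ be a closed symplectic submanifold of codimension $2k \geq 4$ in a
closed symplectic manifold $X$. Its normal bundle $\nu$ is a symplectic
vector bundle, so it has a compatible complex structure, unique up to
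homotopy. Let $E \to Y$ be the projectivization of $\nu$ and let
$\lambda \to E$ be the tautological line bundle. Outside their zero sections
the total spaces of $\nu$ and $\lambda$ coincide. The blow up
$\widetilde{X}$ is obtained from $X$ by replacing a tubular neighborhood of
$Y$, identified with $\nu$, by the total space $U$ of $\lambda$. It comes
with a smooth map
$$
\pi: \widetilde{X} \to X
$$
which identifies $\widetilde{X} \setminus E$ with $X \setminus Y$ and
restricts on $E$ to the bundle projection.

{\bf Proposition 1.} (\cite{McDuff}, following \cite{Gromov}) \
{\sl The closed manifold $\widetilde{X}$ admits a symplectic form.}

{\bf Proposition 2.}
{\sl If $X$ is simply connected, then so is $\widetilde{X}$. The Euler
characteristics satisfy $\chi(\widetilde{X}) = \chi(X) + (k-1)\chi(Y)$.}

{\sl Proof.} A loop in $\widetilde{X}$ can be moved off $E$, which has
codimension $2$. It then contracts in $X \setminus Y$, since $Y$ has
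codimension at least $4$. The blow up replaces a disc bundle over $Y$ by a
disc bundle over $E$ with the same boundary, and $\chi(E) = k\chi(Y)$. This
proves the proposition.

\vskip2mm

{\bf B) Massey products.}

Let $a,b,c$ be closed $2$-forms on a manifold $M$ such that $a \wedge b$ and
$b \wedge c$ are exact. The triple Massey product
$\langle [a],[b],[c] \rangle \subset H^5(M;\R)$ is the set of classes of the
closed forms
$$
u \wedge c - a \wedge v, \qquad \mbox{where} \quad
du = a \wedge b, \quad dv = b \wedge c.
$$

{\bf Proposition 3.} (\cite{DGMS}) \
{\sl If a closed simply connected manifold is formal, then each of these sets
contains zero.}

\vskip2mm

{\bf C) The Hopf fibration.}

Let $\sigma$ be the standard area form of total area $1$ on $S^2 = \C P^1$,
and let $h: S^3 \to S^2$ be the Hopf fibration. On the unit sphere
$S^3 \subset \C^2$ the form
$\alpha = \frac{1}{2\pi} \sum_{j=1}^2 (x_j\,dy_j - y_j\,dx_j)$ satisfies
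$$
d\alpha = h^{\ast}\sigma, \qquad \int_{S^3} \alpha \wedge d\alpha = 1.
$$
This is Whitehead's integral for the Hopf invariant (\cite{Whitehead}).

{\bf Proposition 4.}
{\sl Let $g: Q \to S^3$ be a smooth map of degree one from a closed oriented
$3$-manifold. Then $\int_Q \beta \wedge d\beta = 1$ for every $1$-form
$\beta$ with $d\beta = g^{\ast}h^{\ast}\sigma$.}

{\sl Proof.} This is clear for $\beta = g^{\ast}\alpha$. Adding a closed form
$\theta$ to $\beta$ changes the integrand by the exact form
$\theta \wedge d\beta$.

\vskip5mm

\begin{center}
{\bf 3. Nonformal blow ups of products of projective spaces}
\end{center}

{\bf A) A symplectic graph.}

Fix $N \geq 4$ and $n \geq 3$, and take a smooth complex curve
$C \subset \C P^2 \subset \C P^{N-2}$ of degree $n$. Its genus
$(n-1)(n-2)/2$ is positive. Hence there are an oriented embedded circle
$\gamma \subset C$ and a smooth map $r: C \to S^1$ having degree one on
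$\gamma$ (pinch $C$ to a torus and project to a factor). Choose also a smooth
map $S^1 \times S^2 \to S^3$ of degree one (collapse the complement of a
ball). The composition
$$
g: C \times S^2 \xrightarrow{\ r \times {\rm id}\ } S^1 \times S^2
\longrightarrow S^3
$$
has degree one on the $3$-manifold $Q = \gamma \times S^2$. Put
$f = h \circ g$ and
$$
X = \C P^{N-2} \times S^2 \times S^2, \qquad
Y = \{(z,p,f(z,p)) : z \in C,\ p \in S^2\} \subset X.
$$
We identify $Y$ with $C \times S^2$, so that $Q \subset Y$.

Let $\omega_{FS}$ be the Fubini--Study form, and let $\sigma_1$ and
$\sigma_2$ be the pullbacks of $\sigma$ from the two spheres. For
$\varepsilon > 0$ the form
$\omega = \omega_{FS} + \sigma_1 + \varepsilon \sigma_2$ is symplectic on
$X$, and
$$
\omega|_Y = (\omega_{FS}|_C + \sigma_1) + \varepsilon f^{\ast}\sigma.
$$
The form in parentheses is nondegenerate on the compact manifold
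$C \times S^2$. So for small $\varepsilon$, which we now fix, $Y$ is a
symplectic submanifold. Its codimension is $2k$ with $k = N-2 \geq 2$.

Denote by $\widetilde{X} = \widetilde{X}_n(N)$ the blow up of $X$ along $Y$.
We keep the notation $\nu$, $E$, $\lambda$, $U$, $\pi$ of Section 2.

\vskip2mm

{\bf B) A five-dimensional cycle.}

{\bf Lemma 1.}
{\sl The complex vector bundle $\nu$ is trivial over $Q$.}

{\sl Proof.} The symplectic submanifolds
$Y \subset C \times S^2 \times S^2 \subset X$ give a splitting
$\nu = \nu' \oplus \nu''$. Here $\nu'$ is the normal bundle of $Y$ in
$C \times S^2 \times S^2$, and $\nu''$ is the pullback of the normal bundle
of $C$ in $\C P^{N-2}$.

Over $Q$ the bundle $\nu''$ is pulled back from the circle $\gamma$, and so
it is trivial. Since $Y$ is a graph, the complex line bundle $\nu'$ is
isomorphic as a real bundle to $f^{\ast}TS^2 = g^{\ast}(h^{\ast}TS^2)$. But
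$h^{\ast}TS^2$ is trivial because $H^2(S^3;\Z) = 0$. Thus $\nu'$ has a
nowhere vanishing section and is trivial too. This proves the lemma.

\vskip2mm

By Lemma 1, $\pi^{-1}(Q) = Q \times \C P^{k-1}$, and on this product
$\lambda$ is pulled back from the tautological bundle over $\C P^{k-1}$.
Choose a line $\C P^1 \subset \C P^{k-1}$ and a point $l$ on it, and put
$$
W = Q \times \C P^1, \qquad Q_0 = Q \times \{l\}, \qquad
Q_0 \subset W \subset E.
$$

{\bf Lemma 2.}
{\sl Every closed $3$-form $u$ on $\widetilde{X}$ has zero integral over
$Q_0$.}

{\sl Proof.} The bundle $\lambda$ has a nowhere vanishing section over $Q_0$.
It moves $Q_0$ by an isotopy to a submanifold $Q'$ of
$\widetilde{X} \setminus E = X \setminus Y$. Let $\eta$ be a Poincar\'e dual
of $Q'$ in $X \setminus Y$, that is, a closed $(2N-3)$-form with compact
support in $X \setminus Y$ such that
$\int_{Q'} \mu = \int_{X \setminus Y} \mu \wedge \eta$ for all closed
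$3$-forms $\mu$ on $X \setminus Y$ (\cite[\S 5]{BottTu}). As $X$ has no
cohomology in odd degrees, $\eta = d\zeta$ for some form $\zeta$ on $X$.
By the Stokes theorem,
$$
\int_{Q_0} u = \int_{Q'} u = \int_{\widetilde{X}} u \wedge \pi^{\ast}\eta
= \int_{\widetilde{X}} u \wedge d(\pi^{\ast}\zeta) = 0.
$$
This proves the lemma.

\vskip2mm

{\bf C) Nonformality.}

{\bf Theorem 1.}
{\sl For $N \geq 4$ and $n \geq 3$, the manifold $\widetilde{X}_n(N)$ is not
formal.}

{\sl Proof of Theorem 1.}

Put $a = \pi^{\ast}\sigma_2$. This form is pulled back from a surface, so
$a \wedge a = 0$. Its restriction to $E$ is the pullback of the exact form
$f^{\ast}\sigma = d(g^{\ast}\alpha)$. Since $U$ deformation retracts onto
$E$, there is a $1$-form $\beta$ on $U$ with
$$
a|_U = d\beta.
$$

Let $\tau$ be a Thom form of $\lambda$. It is a closed $2$-form with compact
support in $U$, and its restriction to $E$ represents the Euler class of
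$\lambda$ (\cite[\S 6]{BottTu}). In particular, $\tau|_W$ is cohomologous to
the pullback of $-\sigma$ from $\C P^1$. Therefore
\begin{equation}
\int_W \mu \wedge \tau = - \int_{Q_0} \mu
\qquad \mbox{for every closed $3$-form $\mu$ on $W$.}
\label{fubini}
\end{equation}

Extend $\tau$ and $\beta \wedge \tau$ by zero to $\widetilde{X}$. Then
$a \wedge \tau = d(\beta \wedge \tau)$. So the Massey product
$\langle [a],[a],[\tau] \rangle$ is defined, and it consists of the classes
of the forms
$$
m = u \wedge \tau - a \wedge w - a \wedge \beta \wedge \tau,
$$
where $u$ and $w$ are arbitrary closed $3$-forms on $\widetilde{X}$. We
integrate the three terms over $W$.

1) By (\ref{fubini}) and Lemma 2, $\int_W u \wedge \tau = 0$.

2) On $W$ we have $a \wedge w = d(\beta \wedge w)$, so
$\int_W a \wedge w = 0$.

3) The form $a \wedge \beta = \beta \wedge d\beta$ is closed on $W$, since
$a \wedge a = 0$. On $Q_0 \cong Q$ we have
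$d\beta = g^{\ast}h^{\ast}\sigma$. By (\ref{fubini}) and Proposition 4,
$$
\int_W a \wedge \beta \wedge \tau = - \int_{Q_0} \beta \wedge d\beta = -1.
$$

Thus $\int_W m = 1$ for all $u$ and $w$, and the Massey product does not
contain zero. By Proposition 3, the theorem follows.

\vskip2mm

{\sl Proof of the Main theorem.}

By Propositions 1 and 2 and Theorem 1, the closed $2N$-dimensional manifolds
$\widetilde{X}_n(N)$ are symplectic, simply connected, and nonformal. We have
$\chi(X) = 4(N-1)$ and $\chi(Y) = 2\chi(C) = -2n(n-3)$, so Proposition 2
gives
$$
\chi(\widetilde{X}_n(N)) = 4(N-1) - 2(N-3)\,n(n-3).
$$
For fixed $N \geq 4$ these numbers are distinct for $n = 3,4,\dots$. Hence no
two of the manifolds are homotopy equivalent, and the proof is complete.

\vskip5mm

\begin{center}
{\bf 4. Some remarks on the examples}
\end{center}

1) If $f$ is replaced by a constant map, then $Y$ becomes a complex
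submanifold, and the blow up is projective and therefore formal. So neither
$X$, nor $Y$, nor the operation of blowing up is responsible for Theorem 1 by
itself. The cause is the Hopf invariant of $f$.

2) The eight-dimensional manifold of \cite{FM} has zero odd Betti numbers, so
its triple Massey products vanish and a higher operation is needed to see
that it is nonformal. For $\widetilde{X}_n(4)$ a triple product suffices.

3) Cavalcanti proved that if $X$ and $Y$ satisfy the Hard Lefschetz condition
and $2\dim Y < \dim X$, then so does a sufficiently small symplectic blow up
of $X$ along $Y$ (\cite{Cavalcanti}). In our case $\omega$ is a K\"ahler
form, and $[\omega|_Y]$ is a K\"ahler class on $C \times S^2$ because
$f^{\ast}\sigma$ is exact. Hence for $N \geq 5$ the nonformal manifolds
$\widetilde{X}_n(N)$ have symplectic forms satisfying the Hard Lefschetz
condition. They are further counterexamples to Conjecture 1 of \cite{BT},
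which was disproved in \cite{Cavalcanti} (see also \cite{CFM}).

\vskip1cm

\end{document}
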